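\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A short proof of the measurement bound for sparse recovery in generic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Backurs, Indyk, Price, Razenshteyn and Woodruff proved that a linear sketch for a norm yields a sparse recovery scheme for that norm, with a number of measurements governed by the \emph{doubling dimension} of the $k$-sparse vectors. Their decoder is an adaptive search through a hierarchy of nets. We give a shorter proof of the same theorem, in which the decoder minimizes one explicit function. The analysis uses the triangle inequality once to bound this function at the optimum, and once more, at a single scale, to bound it at the output. No search invariant or stopping rule is needed.
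\end{abstract}

\section{Introduction}

How many linear measurements of a vector $x\in\R^n$ determine it about as well as its best approximation with $k$ non-zero coordinates does? In \emph{stable sparse recovery} one fixes a norm $\|\cdot\|$ and an approximation factor $C$, and looks for a random $m\times n$ matrix $A$ together with a decoder. For each fixed $x$, with constant probability, the decoder should turn $Ax$ into a vector $\wh x$ with
\[
  \|x-\wh x\|\le C\cdot\min_{k\text{-sparse }y}\|x-y\| .
\]
A vector is called $k$-sparse when its support has size at most $k$.

For the $\ell_1$ norm and constant $C$, the right number of measurements is $\Theta(k\log(n/k))$~\cite{CRT06,Don06,DIPW10}. Backurs, Indyk, Price, Razenshteyn and Woodruff~\cite{BIPRW15} found an upper bound that applies to every norm. It involves two quantities: the size of a linear sketch that estimates one distance, and the doubling dimension of the $k$-sparse vectors. From it they derived new schemes for the Earth-Mover Distance and for planar $k$-median clustering.

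\subsection{Our results}

We give a simpler proof of their main theorem, with the same hypotheses and bounds. Let $Y\subseteq\R^n$ denote the set of $k$-sparse vectors.

\begin{theorem}[Theorem 1.1 of~\cite{BIPRW15}]
\label{t:main}
Let $\|\cdot\|$ be a norm on $\R^n$, let $1\le k\le n$, and let $d$ be the doubling dimension of $Y$ under this norm. Let $D\ge1$, and suppose that a random $s\times n$ matrix $S$ and an estimator $E$ satisfy
\begin{equation}
\label{e:sketch}
  \Pr\big[\,\|x-y\|\le E(Sx,Sy)\le D\|x-y\|\,\big]\ge 2/3
  \qquad\text{for all }x\in\R^n,\ y\in Y .
\end{equation}
Then for all $0<\eps,\tau<1/3$ there are a random matrix $A$ with
\[
  m=O\Big(s\cdot\big(d\log(D/\eps)+\log\log(1/\tau)\big)\Big)
\]
rows and a decoder with the following property. For each $x\in\R^n$, with probability at least $2/3$, the decoder maps $Ax$ to a vector $\wh x\in Y$ such that
\begin{equation}
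\label{e:goal}
  \|x-\wh x\|\le(1+\eps)D\min_{y\in Y}\|x-y\|+\tau\|x\| .
\end{equation}
\end{theorem}

The proof, in Section~\ref{s:upper}, relies only on the two standard facts recalled in Section~\ref{s:prelim}: the packing bound for doubling sets and amplification by medians.

The theorem concerns measurements and makes no claim about running time. Our decoder is exhaustive. It evaluates up to $(D/\tau)^{O(d)}$ distance estimates, whereas the search in~\cite{BIPRW15} evaluates $(D/\eps)^{O(d)}\log(1/\tau)$ of them. Thus we do not reprove the time bounds given separately in that paper.

\paragraph{Quasi-norms.} The result of~\cite{BIPRW15} also has a version for quasi-metric spaces (Lemma 3.1 there), which is the form used in its applications. The same minimization, followed by one rounding, proves that version with the same approximation factor. This is done in Appendix~\ref{s:quasi}, which is not needed for Theorem~\ref{t:main}.

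\subsection{Our techniques and related work}

Let $q(y)$ be the estimate of $\|x-y\|$ obtained from several independent copies of the sketch. The obvious decoder minimizes $q$ over a fine net of $Y$. A single underestimate can mislead it, and a union bound over the whole net costs about $d\log(1/\tau)$ copies. The difficulty is to bring the dependence on $\tau$ down to an additive $\log\log(1/\tau)$.

The proof in~\cite{BIPRW15}, which is the only earlier one we know, adapts the \emph{navigating nets} of Krauthgamer and Lee~\cite{KL04}. It descends through nets whose radii shrink by a factor $1-\Theta(\eps)$, searches each net near the point chosen from the previous one, and halts when an estimate exceeds a threshold. The analysis establishes an invariant of the descent, treats the two ways in which it can end, and chooses four parameters subject to three constraints. It then shows that all the adaptively chosen queries lie in a small set that does not depend on the sketch.

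We keep the obvious decoder and change its objective. Write $\pi_r(y)$ for the rounding of $y$ to an $r$-net of $Y$. We minimize
\[
  F(y)=\max_r\big(q(\pi_r(y))-Dr\big),
\]
where $r$ runs over $O(\log(D/\tau))$ powers of two. A candidate at distance $e$ from $x$ has a rounding, at scale $r\approx\eps e/D$, that is almost as far from $x$. This one term already makes $F$ nearly as large as $e$. Moreover, all the candidates at distance about $e$ share just $(D/\eps)^{O(d)}$ such roundings, so few estimates have to be right. Errors in a candidate's other terms cannot lower the maximum below this term. Finally, the penalty $Dr$ pays for the rounding error, so the best $k$-sparse vector still has a small value of $F$. The decoder may therefore read any number of wrong estimates, and we never have to track which ones it reads.

The nets, the measurement matrix and the union bound over net points near the optimum are taken from~\cite{BIPRW15}. What we replace is the decoder and its analysis. Objectives of this shape are familiar in Lipschitz optimization~\cite{Shu72} and in hierarchical bandit algorithms. In particular, the HOO algorithm of Bubeck, Munos, Stoltz and Szepesv\'ari~\cite{BMSS11} scores a path of nested cells by the tightest of its estimates, each corrected by the diameter of its cell.

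For specific norms one can exploit tail bounds that a general sketch does not offer. Indyk and Naor~\cite{IN07} showed in this way that a Gaussian projection preserves approximate nearest neighbors in doubling subsets of $\ell_2$. Emiris, Margonis and Psarros~\cite{EMP19} handled a single known distance scale in $\ell_1$ by rounding to a net before applying a Cauchy projection.

\section{Preliminaries}
\label{s:prelim}

We write $\log$ for the base-two logarithm, and $B(y,r)$ for the set of points \emph{of $Y$} at distance at most $r$ from $y$. A \emph{scale} is a number $2^j$ with $j\in\mathbb{Z}$. Maxima and unions indexed by $r$ always range over scales.

\paragraph{Doubling dimension and nets.} The doubling dimension of $Y$ is the least $d$ for which every ball $B(y,r)$, $y\in Y$, is covered by at most $2^d$ balls of radius $r/2$ with centers in $Y$. Since $Y$ contains a line, $d\ge1$.

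For each scale $r$, fix a maximal set $N_r\subseteq Y$ whose pairwise distances exceed $r$. By maximality, there is a map $\pi_r\colon Y\to N_r$ with $\|y-\pi_r(y)\|\le r$ for all $y\in Y$. No relation between different scales is required. For $y\in Y$ and $t\ge1$ we have the packing bound
\begin{equation}
\label{e:packing}
  |N_r\cap B(y,tr)|\le(4t)^d .
\end{equation}
Indeed, halving the radius $\lceil\log(2t)\rceil$ times covers $B(y,tr)$ by at most $(4t)^d$ balls of radius at most $r/2$, and each of these contains at most one point of $N_r$.

\paragraph{Medians.} Let $T$ be odd, let $S_1,\dots,S_T$ be independent copies of $S$, and let $A$ be the $sT\times n$ matrix obtained by stacking them. Knowing $A$ and $Ax$, we can evaluate
\[
  q(y)=\operatorname*{median}_{1\le i\le T}E(S_ix,S_iy)
\]
at any $y\in Y$. We call $q$ \emph{accurate at $y$} if $\|x-y\|\le q(y)\le D\|x-y\|$. This holds whenever more than half of the $T$ estimates lie in that interval. So~\eqref{e:sketch} and Hoeffding's inequality give, for each fixed $x$ and $y$,
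\begin{equation}
\label{e:median}
  \Pr[\,q\text{ is not accurate at }y\,]\le\exp\big(-2T(1/6)^2\big)=\exp(-T/18).
\end{equation}

\section{Upper Bound on Measurement Complexity}
\label{s:upper}

We use the stacked matrix $A$, with $T$ chosen at the end. Put $\delta=\eps/(8D)$ and $\eta=\tau/(8D^2)$.

\paragraph{The decoder.} Let $R=q(0)$. If $R\le0$, output $\wh x=0$. Otherwise output any minimizer $\wh x$ of
\begin{equation}
\label{e:F}
  F(y)=\max_{\eta R\le r\le R}\big(q(\pi_r(y))-Dr\big)
  \qquad\text{over }y\in B(0,2R).
\end{equation}
A minimizer exists, since $F$ reads $q$ only on the finite sets $N_r\cap B(0,3R)$ and so takes finitely many values.

\paragraph{Analysis.} Fix $x$, and fix a point $y^*$ of the closed set $Y$ nearest to $x$. Define
\[
  Q=\{0\}\ \cup\bigcup_{\eta\|x\|\le r\le D\|x\|}\big(N_r\cap B(y^*,3r/\delta)\big).
\]
This set depends on $x$ but not on $A$.

\begin{lemma}
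\label{l:decode}
If $q$ is accurate at every point of $Q$, then $\wh x$ satisfies~\eqref{e:goal}.
\end{lemma}

\begin{proof}
Accuracy at $0$ gives $\|x\|\le R\le D\|x\|$. If $R=0$ then $\wh x=x=0$, so assume $R>0$. Every scale in $[\eta R,R]$ then occurs in the definition of $Q$.

We first bound $F(\wh x)$ from above. Since $\|x-y^*\|\le\|x\|\le R$, we have $y^*\in B(0,2R)$. For each scale $r\in[\eta R,R]$ the point $\pi_r(y^*)$ lies in $Q$, so $q(\pi_r(y^*))\le D(\|x-y^*\|+r)$. Hence
\begin{equation}
\label{e:above}
  F(\wh x)\le F(y^*)\le D\|x-y^*\| .
\end{equation}

We next bound $F(\wh x)$ from below. Let $e=\|x-\wh x\|$, so that $\|x-y^*\|\le e\le3R$. Let $r$ be the smallest scale that is at least $\delta e+\eta R$. As $\delta,\eta\le1/8$,
\[
  \eta R\le r\le2(\delta e+\eta R)\le R
  \qquad\text{and}\qquad
  \|y^*-\pi_r(\wh x)\|\le2e+r\le3r/\delta .
\]
Thus $r$ occurs in~\eqref{e:F} and $\pi_r(\wh x)$ lies in $Q$. It follows that
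\begin{equation}
\label{e:below}
  F(\wh x)\ \ge\ \|x-\pi_r(\wh x)\|-Dr\ \ge\ e-2Dr\ \ge\ e-4D(\delta e+\eta R)
  \ \ge\ \Big(1-\frac\eps2\Big)e-\frac\tau2\|x\| .
\end{equation}
Since $(1-\eps/2)^{-1}\le1+\eps\le2$, inequalities~\eqref{e:above} and~\eqref{e:below} give $e\le(1+\eps)D\|x-y^*\|+\tau\|x\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
At most $\log(2D/\eta)$ scales occur in $Q$. By~\eqref{e:packing}, for every $x$,
\[
  |Q|\le M:=1+(96D/\eps)^d\,\log(16D^3/\tau).
\]
Let $T$ be the least odd integer with $T\ge18\ln(3M)$. By~\eqref{e:median} and a union bound, $q$ is accurate on all of $Q$ with probability at least $2/3$, and then Lemma~\ref{l:decode} applies. The number of rows of $A$ is
\[
  sT=O(s\log M)=O\Big(s\cdot\big(d\log(D/\eps)+\log\log(1/\tau)\big)\Big),
\]
where the term $\log\log(2D)$ has been absorbed into $d\log(D/\eps)$.
\end{proof}

\appendix

\section{Extension to Quasi-Metric Spaces}
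\label{s:quasi}

Let $(X,\rho)$ be a \emph{$K$-quasi-metric space}, $K\ge1$. This means that $\rho$ satisfies the axioms of a metric, with the triangle inequality weakened to $\rho(a,c)\le K(\rho(a,b)+\rho(b,c))$. In this appendix $Y\subseteq X$ is any set of doubling dimension at most $d$, where $d\ge1$. We assume a random map $S$ on $X$, not necessarily linear, and an estimator $E$ that satisfy~\eqref{e:sketch} for all $x\in X$ and $y\in Y$, with $\rho(x,y)$ in place of $\|x-y\|$.

Define $N_r$, $\pi_r$ and $q$ as in Section~\ref{s:prelim}. The bound~\eqref{e:median} is unchanged. The packing bound~\eqref{e:packing} holds with $(4Kt)^d$ on the right, since a ball of radius $r/(2K)$ contains at most one point of $N_r$.

Repeating Section~\ref{s:upper} directly would give an approximation factor of about $DK^2$. Returning a rounding of the minimizer saves a factor of $K$ and recovers Lemma 3.1 of~\cite{BIPRW15}.

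\begin{lemma}
\label{l:quasi}
Let $0<\eps<1/2$, $0<\lambda<\Lambda$ and $y_0\in Y$. For any $x\in X$ with $\rho(x,y_0)\le\Lambda$,
\[
  T=O\big(d\log(DK/\eps)+\log\log(2\Lambda/\lambda)\big)
\]
independent sketches of $x$ suffice to find, with probability at least $5/6$, a point $\wh y\in Y$ with
\[
  \rho(x,\wh y)\le\max\big((1+\eps)DK\rho(x,Y),\ \lambda\big).
\]
\end{lemma}

\begin{proof}
Put $\delta=\eps/(16DK^2)$. For $v\ge0$, let $r(v)$ be the smallest scale that is at least $\delta(v+\lambda)$. Let $z$ minimize
\[
  F(y)=\max_{\delta\lambda\le r\le\Lambda}\big(q(\pi_r(y))-DKr\big)
  \qquad\text{over }y\in B(y_0,2K\Lambda);
\]
as before, $F$ takes finitely many values. Set $U=2KF(z)+\lambda$ and output $\wh y=\pi_{r(U)}(z)$, or $y_0$ if $U<0$.

Fix $y^*\in Y$ with $\rho(x,y^*)\le\min(\Lambda,\ \rho(x,Y)+\delta\lambda)$. The set
\[
  Q=\bigcup_{\delta\lambda\le r\le\Lambda}\big(N_r\cap B(y^*,3K^2r/\delta)\big)
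\]
has at most $(12K^3/\delta)^d\log(2\Lambda/(\delta\lambda))$ points. By~\eqref{e:median}, for $T$ as stated, $q$ is accurate on $Q$ with probability at least $5/6$. Assume that it is. Since $y^*\in B(y_0,2K\Lambda)$, and all the roundings that enter $F(y^*)$ lie in $Q$,
\begin{equation}
\label{e:qabove}
  F(z)\le F(y^*)\le DK\rho(x,y^*).
\end{equation}

Let $e=\rho(x,z)$, so that $e\le3K^2\Lambda$ and $\rho(x,y^*)\le e+\lambda$. Take any $v\in[e,\,3DK^2\Lambda]$ and let $r=r(v)$. Then
\[
  \delta\lambda\le r\le2\delta(v+\lambda)\le\Lambda
  \qquad\text{and}\qquad
  \rho(y^*,\pi_r(z))\le K^2(2e+\lambda)+Kr\le3K^2r/\delta .
\]
So $\pi_r(z)\in Q$, and therefore
\begin{equation}
\label{e:qbelow}
  \rho(x,\pi_{r(v)}(z))\le F(z)+DK\,r(v).
\end{equation}
With $v=e$, this and the weakened triangle inequality give
\[
  e\le KF(z)+2DK^2r(e)\le KF(z)+(e+\lambda)/2,
\]
that is, $e\le U$. Also $U\le3DK^2\Lambda$ by~\eqref{e:qabove}. We may thus take $v=U$ in~\eqref{e:qbelow}. Using~\eqref{e:qabove} again,
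\[
  \rho(x,\wh y)\le F(z)+\frac{\eps(U+\lambda)}{8K}
  \le\Big(1+\frac\eps4\Big)F(z)+\frac{\eps\lambda}4
  \le\Big(1+\frac\eps4\Big)DK\rho(x,Y)+\frac{\eps\lambda}2 .
\]
This is at most the stated maximum, because $\frac{1+\eps/4}{1+\eps}+\frac\eps2\le1$ for $\eps\le1/2$.
\end{proof}

For a $K$-quasi-norm, use $O(1)$ further independent sketches to obtain a number $R$ that lies in $[\|x\|,D\|x\|]$ with probability at least $5/6$. Output $0$ if $R\le0$. Otherwise apply Lemma~\ref{l:quasi} with $y_0=0$, $\Lambda=R$ and $\lambda=\tau R/D$. The ratio $\Lambda/\lambda=D/\tau$ does not depend on $R$, so all measurements can be fixed in advance. This proves Theorem~\ref{t:main} for $K$-quasi-norms, with $DK$ in place of $D$ in both the measurement bound and~\eqref{e:goal}.

\end{document}
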